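\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\charact}{\operatorname{char}}

\begin{document}

\title[Euler derivations and periodic algebras]{Euler derivations and Hochschild cohomology for periodic algebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bia\l kowski, Erdmann and Skowro\'nski compared the low Hochschild cohomology of a non-standard representation-infinite periodic algebra of polynomial growth with that of its standard form. We give a short proof of their theorem in which no cohomology space is computed: both strict inequalities hold because the Euler derivation of the standard form does not lift. The same lemma, applied to automorphisms, shows that these algebras are not derived equivalent to standard self-injective algebras.
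\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

We work over an algebraically closed field $K$. Apart from path algebras, all algebras are finite-dimensional, basic and indecomposable. For an algebra $A$ we put $A^e=A^{\op}\otimes_K A$ and write $HH^n(A)=\Ext^n_{A^e}(A,A)$ for its Hochschild cohomology spaces. Thus $HH^0(A)$ is the center $C(A)$. One calls $A$ periodic if $\Omega^n_{A^e}(A)\cong A$ for some $n\geq1$, and such an algebra is self-injective. A self-injective algebra is standard if it has a simply connected Galois covering, and non-standard otherwise. Polynomial growth means that, for some $m$ and every $d$, at most $d^m$ one-parameter families contain almost all indecomposable modules of dimension $d$.

By \cite{BES1,BiS2}, the non-standard representation-infinite periodic algebras of polynomial growth exist only in characteristics $2$ and $3$, and form a list of nine algebras and a one-parameter family. Each algebra $\Lambda$ on the list comes with a standard algebra $\Lambda'$ of the same dimension, its \emph{standard form}, such that $\Lambda/\soc\Lambda\cong\Lambda'/\soc\Lambda'$. The algebras $\Lambda$ and $\Lambda'$ are called exceptional. Our aim is to give short proofs of the two main results of Bia\l kowski, Erdmann and Skowro\'nski in \cite{BES2}.

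\begin{theorem}\label{thm:main1}
For every non-standard representation-infinite periodic algebra $\Lambda$ of polynomial growth, with standard form $\Lambda'$, we have
\begin{enumerate}[(i)]
\item $\dim_K HH^0(\Lambda)=\dim_K HH^0(\Lambda')$;
\item $\dim_K HH^1(\Lambda)<\dim_K HH^1(\Lambda')$;
\item $\dim_K HH^2(\Lambda)<\dim_K HH^2(\Lambda')$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main2}
No standard self-injective algebra is derived equivalent to a non-standard representation-infinite periodic algebra of polynomial growth.
\end{theorem}

In \cite{BES2}, derived equivalences reduce Theorem~\ref{thm:main1} to five pairs of algebras. For each of these ten algebras the three dimensions are then calculated from a minimal bimodule resolution and explicit generators of the third syzygy. Earlier, Al-Kadi had used $HH^2$ to separate standard from non-standard algebras in finite representation type \cite{AK1} and for one exceptional pair \cite{AK2}. Holm and Skowro\'nski \cite{HS} had settled the symmetric case of Theorem~\ref{thm:main2} by means of K\"ulshammer ideals.

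We compare the dimensions without determining them. For suitable degrees of the arrows, $\Lambda'$ is the graded algebra associated with a filtration of $\Lambda$. Equality in (ii) or in (iii) would force the Euler derivation of $\Lambda'$ to lift to $\Lambda$. The generalized eigenspaces of a lift grade $\Lambda$ modulo $p=\charact K$. But the degree of every defining relation of $\Lambda'$ differs from the top degree by less than $p$, and so a grading modulo $p$ already gives $\Lambda\cong\Lambda'$, which is absurd. The only external input to this proof is the classification, recalled in Theorem~\ref{thm:class}. No result of \cite{BES2} is used.

The interpretation of a filtered algebra as a deformation of its graded algebra is due to Gerstenhaber \cite{Ge}. The closest precedent for our argument is a theorem of Coffee \cite{Co}, who used the dimension of $HH^2$ to detect, in characteristic zero, whether a complete filtered algebra is isomorphic to its graded algebra. The link between diagonalizable derivations and presentations of algebras is also well known; see \cite{BR} and the references there. What we add is a condition on degrees under which these ideas work in characteristic $p$, and the observation that all exceptional algebras satisfy it. For Theorem~\ref{thm:main2} we use the identity component of the outer automorphism group. This is a derived invariant by \cite{HZS,Ro}, and has been applied to other classification problems, for instance in \cite{AZ,AG}.

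Section~\ref{sec:pre} contains the general arguments. In Section~\ref{sec:exc} we recall the exceptional algebras and check the condition on degrees. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Sections \ref{sec:HH} and \ref{sec:der}. Our terminology on bound quivers follows \cite{ASS}.

\section{Preliminary results}\label{sec:pre}

In this section $K$ has characteristic $p>0$, and $A=KQ/I$ for a finite quiver $Q$ and an admissible ideal $I$. Paths are composed from left to right. We denote by $e_j$ the idempotent at a vertex $j$, and by $E$ the span of all $e_j$.

Suppose that every arrow $a$ is given an integer degree $|a|\geq0$, so that $KQ$ is graded. Let $F^n=F^nA$ be the span in $A$ of the paths of degree at least $n$. This is a finite filtration of $A$ by ideals, and
\[
 \gr A=\bigoplus_{n\geq0}\gr_nA,\qquad \gr_nA=F^n/F^{n+1},
\]
is a graded quotient of $KQ$. We call the filtration \emph{narrow} if there is an integer $N$ such that $F^{N+1}=0$ and the kernel of $KQ\to\gr A$ is generated by homogeneous elements of degrees greater than $N-p$.

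\begin{lemma}\label{lem:split}
Assume that the filtration is narrow. Let $\theta:A\to A$ be an $E$-bimodule map which preserves the filtration and acts on each $\gr_nA$ as a scalar $c_n$. Then $A\cong\gr A$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\theta$ is a derivation and $c_n=n$;
\item $\theta$ is an algebra automorphism and $c_n=t^n$, where $t\in K^*$ and $t^k\neq1$ for $0<k<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_n$ be the generalized eigenspace of $\theta$ for $c_n$. The multiplication $A\otimes A\to A$ intertwines $\theta\otimes1+1\otimes\theta$, respectively $\theta\otimes\theta$, with $\theta$. Hence $V_mV_n\subseteq V_{m+n}$. The eigenvalues of $\theta$ on $F^{n+1}$ are among $c_{n+1},\dots,c_N$, and $c_{n+k}\neq c_n$ for $0<k<p$. Therefore
\begin{equation}\label{eq:gap}
 V_n\cap F^{n+1}=0\qquad\text{for } n>N-p.
\end{equation}

Let $a:j\to l$ be an arrow of degree $n$. Decompose $a$ along the generalized eigenspaces of $\theta$ on $e_jF^ne_l$, and let $\tilde a$ be the component in $V_n$. The other components lie in $F^{n+1}$, because $\theta$ acts on $\gr_nA$ as $c_n$. Define an algebra homomorphism $f:KQ\to A$ by $f(e_j)=e_j$ and $f(a)=\tilde a$. For every homogeneous $r\in KQ$ of degree $n$ we then have
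\[
 f(r)\in V_n,\qquad f(r)\equiv r \pmod{F^{n+1}}.
\]
If $r$ vanishes in $\gr A$ and $n>N-p$, then $f(r)=0$ by \eqref{eq:gap}. So $f$ induces a homomorphism $\gr A\to A$. It respects the filtrations and induces the identity on associated graded algebras, and hence is bijective.
\end{proof}

\begin{proposition}\label{prop:drop}
If the filtration is narrow and $A\not\cong\gr A$, then
\[
 \dim_K HH^n(A)<\dim_K HH^n(\gr A)\qquad\text{for } n=1,2.
\]
\end{proposition}

\begin{proof}
Since $E$ is separable, the bar resolution relative to $E$ is a projective bimodule resolution. Thus $HH^*(A)$ is the cohomology of the finite-dimensional spaces $C^n=\Hom_{E^e}(A^{\otimes_E n},A)$ with the usual Hochschild differential $d$. Splitting the filtration, we identify $A$ with $\gr A$ as $E$-bimodules. Then $HH^*(\gr A)$ is computed by the same spaces $C^n$ with another differential $d'$. These spaces are graded, a cochain having degree $k$ if it raises degrees by $k$. The product of $A$ is that of $\gr A$ plus terms of higher degree. Hence $d'$ preserves the degree of a cochain and $d-d'$ raises it.

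Let $Z^n$ and $Z'^n$ be the kernels of $d$ and $d'$ on $C^n$. Call the lowest homogeneous component of a nonzero cochain its initial form. By the previous paragraph, the initial forms of elements of $Z^n$ lie in $Z'^n$. They span the associated graded space of $Z^n$, which has the same dimension as $Z^n$. So
\[
 \Delta_n=\dim_K Z'^n-\dim_K Z^n\geq0,
\]
and if $\Delta_n=0$, then every nonzero homogeneous element of $Z'^n$ is the initial form of an element of $Z^n$.

The Euler derivation of $\gr A$, which multiplies $\gr_nA$ by $n$, is an element of $Z'^1$ of degree $0$. If $\Delta_1=0$, it therefore lifts to a derivation $\theta\in Z^1$ as in Lemma~\ref{lem:split}(a), contrary to $A\not\cong\gr A$. Thus $\Delta_1>0$. Finally,
$\dim_K HH^n(A)=\dim_K Z^n+\dim_K Z^{n-1}-\dim_K C^{n-1}$, and similarly for $\gr A$. Consequently
\[
 \dim_K HH^n(\gr A)-\dim_K HH^n(A)=\Delta_n+\Delta_{n-1},
\]
which is positive for $n=1,2$.
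\end{proof}

The next lemma takes care of degree zero.

\begin{lemma}\label{lem:center}
Let $v$ be a vertex, and let $0\neq\omega\in e_vAe_v$ be annihilated on both sides by all arrows. Assume that $Q$ has no loop at $v$, or that $e_vAe_v$ is commutative. Then $\dim_K C(A)=1+\dim_K C(A/K\omega)$.
\end{lemma}

\begin{proof}
The ideal $K\omega$ is central, so we have to show that $C(A)\to C(A/K\omega)$ is onto. A central element of $A/K\omega$ has a preimage $z\in\bigoplus_je_jAe_j$. For an arrow $a:j\to l$ we have $za-az\in K\omega\cap e_jAe_l$. This space is zero unless $a$ is a loop at $v$, and in that case $za=az$ by assumption. Hence $z$ is central.
\end{proof}

\section{Exceptional periodic algebras and their gradings}\label{sec:exc}

We shall need the following quivers, labelled by an index $i$.
\[
\begin{array}{c@{\qquad\qquad}c@{\qquad\qquad}c}
\xymatrix{1 \ar@<.5ex>[r]^{\beta} & 2 \ar@<.5ex>[l]^{\gamma} \ar@(ur,dr)[]^{\alpha}}
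&
\xymatrix{1 \ar@(dl,ul)[]^{\alpha} \ar@<.5ex>[r]^{\sigma} & 2 \ar@<.5ex>[l]^{\gamma} \ar@(ur,dr)[]^{\beta}}
&
\xymatrix@C=.8pc@R=1.3pc{ & 3 \ar[dr]^{\gamma} \\ 1 \ar[ur]^{\alpha} \ar@<.5ex>[rr]^{\delta} && 2 \ar@<.5ex>[ll]^{\beta}}
\\
i=1,2 & i=3 & i=4
\end{array}
\]
\[
\begin{array}{c@{\qquad}c@{\qquad\quad}c}
\xymatrix{1 \ar@<.5ex>[r]^{\beta} & 2 \ar@(ul,ur)[]^{\alpha} \ar@<.5ex>[l]^{\gamma} \ar@<.5ex>[r]^{\delta} & 3 \ar@<.5ex>[l]^{\sigma}}
&
\xymatrix{1 \ar@<.5ex>[r]^{\alpha} & 2 \ar@<.5ex>[l]^{\beta} \ar@<.5ex>[r]^{\delta} & 3 \ar@<.5ex>[l]^{\gamma}}
&
\xymatrix@C=.8pc@R=1.3pc{ & 3 \ar[dr]^{\gamma} \\ 1 \ar@(dl,ul)[]^{\alpha} \ar[ur]^{\sigma} \ar@<.5ex>[rr]^{\delta} && 2 \ar@<.5ex>[ll]^{\beta}}
\\
i=5 & i=6 & i=7
\end{array}
\]
\[
\begin{array}{c@{\qquad\qquad}c}
\xymatrix{ & 3 \ar@<.5ex>[d]^{\gamma} \\
1 \ar@<.5ex>[r]^{\alpha} & 4 \ar@<.5ex>[l]^{\beta} \ar@<.5ex>[u]^{\delta} \ar@<.5ex>[r]^{\varepsilon} & 2 \ar@<.5ex>[l]^{\xi}}
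&
\xymatrix@C=2.8pc@R=1.2pc{ & 5 \ar[dr]^{\mu} \\
2 \ar[ur]^{\eta} \ar@<-.5ex>[r]_(.7){\xi} & 1 \ar@<-.5ex>[l]_(.3){\gamma} \ar@<-.5ex>[r]_(.3){\sigma} & 3 \ar@<-.5ex>[l]_(.7){\delta} \ar[dl]^{\beta} \\
& 4 \ar[ul]^{\alpha}}
\\
i=9 & i=10
\end{array}
\]
The algebra $\Lambda'_i$ is given by the $i$-th quiver, the relation $\rho$ and the other relations in the table below, where $\lambda\in K\setminus\{0,1\}$. The bound quiver algebra $\Lambda_i$ is obtained on replacing $\rho$ by $\rho-\omega$; for $i=1,3,10$ one also imposes the relation $\alpha^5$, $\alpha^4$, $(\delta\sigma)^2$, respectively. We put $\Lambda_8=\Lambda_7^{\op}$ and $\Lambda'_8=(\Lambda'_7)^{\op}$, with $p=2$. The last two columns are explained below.
\[
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|l|c|c}
i & p & \rho & \omega & \text{other relations} & \text{degrees}\neq1 & N\\ \hline
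1 & 3 & \beta\alpha\gamma & \beta\alpha^2\gamma & \alpha^2-\gamma\beta & & 4\\
2 & 3 & \beta\gamma & \beta\alpha\gamma & \alpha^3-\gamma\beta,\ \alpha^2\gamma,\ \beta\alpha^2 & |\gamma|=2 & 4\\
3 & 2 & \alpha^2-\sigma\gamma & \alpha^3 & \lambda\beta^2-\gamma\sigma,\ \gamma\alpha-\beta\gamma,\ \alpha\sigma-\sigma\beta & & 3\\
4 & 2 & \gamma\beta\alpha & \gamma\beta\delta\beta\alpha & \delta\beta\delta-\alpha\gamma,\ (\beta\delta)^3\beta & |\beta|=0 & 3\\
5 & 2 & \beta\gamma & \beta\alpha\gamma & \alpha^2-\gamma\beta,\ \alpha^3-\delta\sigma,\ \beta\delta,\ \sigma\gamma,\ \alpha\delta,\ \sigma\alpha & |\sigma|=2 & 3\\
6 & 2 & \alpha\beta & \alpha\delta\gamma\beta & \beta\alpha-(\delta\gamma)^2,\ \alpha\delta\gamma\delta,\ \gamma\delta\gamma\beta & |\gamma|=0 & 3\\
7 & 2 & \beta\delta & \beta\alpha\delta & \alpha^2-\delta\beta,\ \alpha\delta-\sigma\gamma,\ \alpha\sigma,\ \gamma\beta\alpha & & 3\\
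9 & 2 & \alpha\beta & \alpha\delta\gamma\beta & \beta\alpha+\varepsilon\xi+\delta\gamma,\ \xi\varepsilon,\ \gamma\delta & |\alpha|,|\gamma|,|\xi|=0 & 2\\
10 & 2 & \sigma\delta-\gamma\xi & (\sigma\delta)^2 & \beta\alpha-\delta\gamma,\ \eta\mu-\xi\sigma,\ \mu\beta,\ \alpha\eta & |\beta|,|\delta|,|\eta|,|\xi|=0 & 2
\end{array}
\]

The following classification combines \cite[Theorem~1.1]{BES1} with \cite[Theorem~1.1 and Section~5]{BiS2}; see also \cite[Theorem~2.1]{BHS}. Its last assertion is from \cite[Theorems 1 and 2]{BiS1}.

\begin{theorem}\label{thm:class}
Let $\Lambda$ be a non-standard representation-infinite periodic algebra of polynomial growth. Then $\Lambda\cong\Lambda_i$ for some $i\in\{1,\dots,10\}$, the field $K$ has the characteristic $p$ listed for $i$, and the standard form of $\Lambda$ is $\Lambda'_i$. The algebra $\Lambda'_i$ is standard, has the same dimension as $\Lambda_i$, and is symmetric if $i\leq8$.
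\end{theorem}

Passing to opposite algebras changes neither the dimensions of Hochschild cohomology nor automorphism groups, so we may leave out $i=8$. From now on $\Lambda=\Lambda_i$, $\Lambda'=\Lambda'_i$ and $\charact K=p$. Since only one of the two algebras is standard, $\Lambda\not\cong\Lambda'$.

Give every arrow degree $1$, with the exceptions shown in the table. One reads off that
\begin{equation}\label{eq:deg}
\begin{gathered}
\text{the relations of $\Lambda'$ are homogeneous of degrees greater than $N-p$,}\\
|\rho|=N-1,\qquad |\omega|=N.
\end{gathered}
\end{equation}
In particular $\Lambda'$ is graded. For $i=9,10$ the degrees $0$ and $1$ alternate along every path.

\begin{lemma}\label{lem:top}
The algebra $\Lambda'$ vanishes in all degrees greater than $N$.
\end{lemma}

\begin{proof}
Let first $i\leq7$. The next table specifies a vertex $o$ and a cycle $x$ of degree $1$ at $o$. It lists the other cycles at $o$ which do not pass through $o$ on the way, and shows that $x^{N+1}=0$ (for $i=3$, recall that $\lambda\neq1$).
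\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l|l}
i & o & x & \text{other cycles} & x^{N+1}\\ \hline
1 & 2 & \alpha & \gamma\beta=x^2 & \gamma(\beta\alpha\gamma)\beta\\
2 & 2 & \alpha & \gamma\beta=x^3 & (\alpha^2\gamma)\beta\\
3 & 1 & \alpha & \sigma\beta^k\gamma=x^{k+2}\ (k\geq0) & \sigma\gamma\sigma\gamma=\lambda\sigma\beta^2\gamma=\lambda x^4\\
4 & 1 & \delta\beta & \alpha\gamma\beta=x^2 & \alpha(\gamma\beta\alpha)\gamma\beta\\
5 & 2 & \alpha & \gamma\beta=x^2,\ \delta\sigma=x^3 & \gamma(\beta\gamma)\beta\\
6 & 2 & \delta\gamma & \beta\alpha=x^2 & \beta(\alpha\beta)\alpha\\
7 & 1 & \alpha & \delta\beta=x^2,\ \sigma\gamma\beta=x^3 & \delta(\beta\delta)\beta
\end{array}
\]
Thus a cycle of degree $k$ at $o$ equals $x^k$, and is zero if $k>N$.

Let $\tau$ be a symmetrizing form on $\Lambda'$. Every nonzero path starting at a vertex $j$ extends to a path which spans the simple socle of $e_j\Lambda'$; let $N_j$ be the degree of this socle. The form $\tau$ is nonzero on such a path, since $\Ker\tau$ contains no nonzero right ideal. In particular the path is a cycle, and so $N_o\leq N$. If $a:j\to l$ is an arrow and the path $au$ spans $\soc(e_j\Lambda')$, then $\tau(ua)=\tau(au)\neq0$, whence $N_j\leq N_l$. As the quiver is strongly connected, all $N_j$ are equal to $N_o$. This proves the lemma for $i\leq7$.

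For $i=9,10$ it suffices to show that all paths of length $5$ vanish. Let $i=9$, and put $y=\beta\alpha$ and $z=\delta\gamma$. Then $\varepsilon\xi=-(y+z)$ and $y^2=z^2=(y+z)^2=0$. Hence every cycle of length $4$ at the vertex $4$ is a scalar multiple of
\[
 yz=-zy=(y+z)z=y(y+z).
\]
These four expressions show that $yz$ is annihilated on both sides by all arrows. Every path of length $5$ contains such a cycle, and so is zero.

Let $i=10$. The presentation has the symmetry $\xi\leftrightarrow\delta$, $\gamma\leftrightarrow\sigma$, $\eta\leftrightarrow\beta$, $\mu\leftrightarrow\alpha$, which exchanges the vertices $2$ and $3$. By the three binomial relations, a path of length $4$ starting at $2$ equals either $\xi\sigma\delta\gamma=\eta\mu\beta\alpha=0$ or $w=\xi\gamma\xi\sigma=\xi\sigma\delta\sigma$. By symmetry $\delta\gamma\xi\sigma=0$, and therefore
\[
 w\beta=\xi\gamma\eta\mu\beta,\quad \alpha w=\alpha\eta\mu\delta\sigma,\quad
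 w\delta=(\xi\sigma\delta\gamma)\xi,\quad \gamma w=\sigma(\delta\gamma\xi\sigma)
\]
are all zero. Every path of length $5$ contains a path of length $4$ starting at $2$ or $3$, and so is zero.
\end{proof}

\begin{proposition}\label{prop:gr}
With the above degrees:
\begin{enumerate}[(i)]
\item The identity of $KQ$ induces an isomorphism $\Lambda'\cong\gr\Lambda$, and the filtration of $\Lambda$ is narrow.
\item In both $\Lambda$ and $\Lambda'$, the cycle $\omega$ is nonzero and is annihilated on both sides by all arrows. Moreover $\Lambda/K\omega\cong\Lambda'/K\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $|\omega|>|\rho|$, all relations of $\Lambda'$ hold in $\gr\Lambda$. The resulting surjection $\Lambda'\to\gr\Lambda$ is bijective, because the dimensions agree. Lemma~\ref{lem:top} now gives $F^{N+1}\Lambda=0$, and the filtration is narrow by \eqref{eq:deg}.

(ii) If $\omega$ were zero in $\Lambda$, then $\Lambda$ would be a quotient of $\Lambda'$, and hence isomorphic to it. So $\omega$ is nonzero in $F^N\Lambda=\gr_N\Lambda$, and thus also in $\Lambda'$. In both algebras it is annihilated by the arrows of positive degree. For $i\leq7$ these include all arrows starting or ending at the base vertex of $\omega$. For $i=9,10$ we may interchange the degrees $0$ and $1$ without affecting \eqref{eq:deg}, Lemma~\ref{lem:top} or (i), so the remaining arrows annihilate $\omega$ as well. Finally, $\Lambda/K\omega$ is a quotient of $\Lambda'/K\omega$ of the same dimension.
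\end{proof}

\section{Hochschild cohomology of the exceptional algebras}\label{sec:HH}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Proposition~\ref{prop:gr}(i), the filtration of $\Lambda$ is narrow and $\gr\Lambda\cong\Lambda'\not\cong\Lambda$. Hence (ii) and (iii) follow from Proposition~\ref{prop:drop}.

For (i), let $v$ be the base vertex of $\omega$. There is a loop at $v$ only for $i=3$. In that case $e_v\Lambda e_v$ and $e_v\Lambda'e_v$ are generated by $\alpha$, since $\sigma\beta^k\gamma=\alpha^k\sigma\gamma$ and $\sigma\gamma$ is a polynomial in $\alpha$. So Lemma~\ref{lem:center} applies to both algebras, and Proposition~\ref{prop:gr}(ii) yields
\[
 \dim_K C(\Lambda)=1+\dim_K C(\Lambda/K\omega)=1+\dim_K C(\Lambda'/K\omega)=\dim_K C(\Lambda').\qedhere
\]
\end{proof}

\section{Derived equivalences}\label{sec:der}

For an algebra $A$, let $\Out^0(A)$ be the identity component of its algebraic group of outer automorphisms. We need three published results.

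\begin{theorem}\label{thm:known}
Let $A$ and $B$ be self-injective algebras.
\begin{enumerate}[(i)]
\item \textup{(\cite{HZS}, \cite[Th\'eor\`eme~4.6]{Ro})} If $A$ and $B$ are derived equivalent, then $\Out^0(A)\cong\Out^0(B)$.
\item \textup{(\cite{Ri,KZ})} If $A$ and $B$ are derived equivalent, then they are stably equivalent, and so $A$ is representation-infinite of polynomial growth if and only if $B$ is.
\item \textup{(\cite{Sk})} If $A$ is standard, representation-infinite and of polynomial growth, then $A\cong R/G$, where $R$ is the repetitive category of a tubular algebra or of a tilted algebra of Euclidean type, and $G$ is an infinite cyclic group of automorphisms of $R$ acting freely on the objects with finitely many orbits.
\end{enumerate}
\end{theorem}

Of the locally bounded category $R$ in (iii) we use only that it is connected.

\begin{lemma}\label{lem:torus}
If $A=R/G$ is as in Theorem~\ref{thm:known}(iii), then $K^*$ embeds in $\Out^0(A)$.
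\end{lemma}

\begin{proof}
Let $g$ generate $G$, and let the objects $x_j$ represent the $G$-orbits. The decompositions $e_jAe_l=\bigoplus_{k}R(x_j,g^kx_l)$ define a $\mathbb Z$-grading of $A$. For $t\in K^*$, let $\varphi_t$ multiply the component of degree $k$ by $t^k$. This defines a morphism of algebraic groups $K^*\to\Out^0(A)$.

Suppose that $\varphi_t$ is conjugation by a unit, congruent to $\sum_j b_je_j$ modulo $\rad A$, where $b_j\in K^*$. An arrow $g^rx_j\to g^sx_l$ of the quiver of $R$ gives a nonzero element of degree $s-r$ in $e_j(\rad A/\rad^2A)e_l$, and so $t^{s-r}=b_jb_l^{-1}$. Thus the function $g^rx_j\mapsto t^rb_j$ is constant on this connected quiver, and $t=1$.
\end{proof}

\begin{proposition}\label{prop:out}
Every element of $\Out^0(\Lambda)$ has order dividing $2p^m$ for some $m$.
\end{proposition}

\begin{proof}
Such an element is represented by an automorphism $\varphi$ acting trivially on $\Lambda/\rad\Lambda$. After conjugation by the unit $\sum_je_j\varphi(e_j)$, we may assume that $\varphi$ fixes all $e_j$. There are no multiple arrows, so for every arrow $a$ there is $c(a)\in K^*$ such that $\varphi(a)-c(a)a$ is a combination of longer paths parallel to $a$.

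These longer paths have degree greater than $|a|$. Indeed, if $a$ is a loop, then $|a|=1$ and all arrows have positive degree. Otherwise delete cycles from the path until no vertex is repeated. Each deleted cycle has positive degree. What remains is $a$ itself or a path of degree $|a|+1$, namely $\alpha\gamma$ for $i=4$, $\sigma\gamma$ for $i=7$, or a path of length $3$ for $i=10$. Consequently $\varphi$ preserves the filtration and induces the automorphism $a\mapsto c(a)a$ of $\Lambda'=\gr\Lambda$.

Extend $c$ multiplicatively to paths. We claim that there is $t\in K^*$ with
\begin{equation}\label{eq:cycles}
 c(u)=t^{|u|}\qquad\text{for every oriented cycle } u.
\end{equation}
It is enough to consider cycles without repeated vertices, up to rotation. Let $i\leq7$, use the notation of the proof of Lemma~\ref{lem:top}, and put $t=c(x)$. Since $\omega\neq0$ in $\Lambda'$, the common value of the $N_j$ is $N$, and so $x^N\neq0$. A cycle $u$ at $o$ of degree $k\leq N$ therefore equals $x^k\neq0$, which gives $c(u)=t^k$. This covers all cases but the loop $\beta$ for $i=3$, and there $c(\beta)=c(\sigma\beta\gamma)/c(\sigma\gamma)=t$.

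For $i=9,10$ all relations of $\Lambda'$ are quadratic and no two are parallel, so $c$ is constant on the paths occurring in one relation. For $i=9$ this says $c(\beta\alpha)=c(\varepsilon\xi)=c(\delta\gamma)$, which is \eqref{eq:cycles}. For $i=10$, replacing $\eta\mu$ by $\xi\sigma$ and $\beta\alpha$ by $\delta\gamma$ changes neither $c$ nor the degree, and reduces \eqref{eq:cycles} to the equality $c(\sigma\delta)=c(\gamma\xi)$. The claim is proved.

Put $b_j=c(u)t^{-|u|}$, where $u$ is a path from the vertex $1$ to $j$. Closing $u$ up to a cycle, we see from \eqref{eq:cycles} that $b_j$ does not depend on $u$. Then $b_jc(a)b_l^{-1}=t^{|a|}$ for every arrow $a:j\to l$. So, with $b=\sum_jb_je_j$, the automorphism $\theta=b\,\varphi(-)\,b^{-1}$ acts on $\gr_n\Lambda$ as $t^n$. Since $\Lambda\not\cong\gr\Lambda$, Lemma~\ref{lem:split}(b) shows that $t^k=1$ for some $0<k<p$. As $p\leq3$, we get $t^2=1$. Hence $\theta^2-1$ is nilpotent, and $\theta^{2p^m}=1$ for large $m$.
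\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that a standard self-injective algebra $A$ is derived equivalent to one of the non-standard algebras of Theorem~\ref{thm:class}. By Theorem~\ref{thm:known}(ii), (iii) and Lemma~\ref{lem:torus}, the group $\Out^0(A)$ contains $K^*$. Since $\charact K$ is $2$ or $3$, it has an element of order $5$. This contradicts Theorem~\ref{thm:known}(i) and Proposition~\ref{prop:out}.
\end{proof}

\end{document}
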